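# STRONGLY IRREDUCIBLE HEEGAARD SPLITTINGS OF COVERS OF 3-ORBIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the genus of Heegaard splittings in the finite covers of a closed hyperbolic 3-manifold. Following Casson and Gordon [3], a Heegaard surface is *strongly irreducible* if any two compressing discs on opposite sides of it have intersecting boundaries. For a closed orientable 3-manifold $M$, let $\chi_-^{sh}(M)$ be the least value of $-\chi(\Sigma)$ over all strongly irreducible Heegaard surfaces $\Sigma$, or $\infty$ if there are none. Lackenby [7] defined the *strong Heegaard gradient* of $M$ to be
$$\liminf_i\ \chi_-^{sh}(M_i)/d_i,$$
where $M_i$ runs over the connected finite covers of $M$ and $d_i$ is the degree.

Two conjectures are made in [7]. The first says that the analogous gradient for arbitrary splittings vanishes exactly when $M$ virtually fibres. For closed hyperbolic manifolds, this now follows from Agol's virtual fibring theorem [1]. The second is the following.

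**Strong Heegaard gradient conjecture.** *Every closed orientable hyperbolic 3-manifold has positive strong Heegaard gradient.*

It is shown in [7] that this and the Lubotzky–Sarnak conjecture would together imply the virtually Haken conjecture. Agol's theorem does not decide it, because the splittings of small genus that come from a fibration are not strongly irreducible. In fact, the strong gradient is positive along the cyclic covers dual to a fibre (see [7], and also Bachman and Schleimer [2]). For arbitrary covers, Renard [13], building on work of Maher [10], gave an explicit lower bound for $\chi_-^{sh}(M_i)$, which grows far more slowly than $d_i$. To our knowledge, no sequence of covers of a closed hyperbolic 3-manifold was known along which $\chi_-^{sh}$ is sublinear in the degree.

Our main result shows that it can be logarithmic.

**Theorem 1.1.** *There are a closed orientable hyperbolic 3-manifold $M$, a constant $A$, and connected covers $M_j\to M$ of finite degree $d_j\to\infty$, such that $M_j$ has a strongly irreducible Heegaard splitting of genus at most $A\log d_j$.*

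**Corollary 1.2.** *The strong Heegaard gradient conjecture is false. It fails in infinitely many commensurability classes.*

The examples are cyclic branched covers. In §2 we define 3-orbifolds $O(f,q)$ whose underlying space fibres over the circle, and whose singular locus is one curve, of order $q$, lying in a fibre. They are hyperbolic when $q$ is large. We prove the following more precise statement, which also shows that our splittings have minimal genus up to a bounded factor.

**Theorem 1.3.** *Let $q\ge3$, and let $M$ be the $q$-fold manifold cover of $O(f,q)$ defined in §2.2. Then there are a constant $A$ and connected covers $M_j\to M$, for $j\ge1$, such that*

*(i) the degree $d_j$ satisfies $2^j\le d_j\le A2^j$;*

*(ii) $M_j$ has a strongly irreducible Heegaard splitting of genus at most $Aj$;*

*(iii) $b_1(M_j)\ge j$, and so every Heegaard splitting of $M_j$ has genus at least $j$.*

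The method comes from work of Lackenby, Long and Reid on arithmetic 3-orbifolds [8]. They observed that a singular circle which is killed by a homomorphism onto $\mathbb Z$ lifts homeomorphically to all the associated cyclic covers, and that its lifts force the mod $p$ homology to grow linearly ([8], Propositions 3.1 and 5.4). From this they deduce largeness ([8], Theorem 5.5).

Our orbifolds have a singular circle of this kind, and we use the fact that the classes it produces are supported near a few of its lifts. In §3, these classes give a fibred cover of $M$ whose fibration winds twice as fast on one lift of a certain surface as on another. In §4, we glue cyclic covers of this manifold in a chain. Each new piece roughly doubles the degree, but adds only a bounded amount to the genus of the fibre.

The singular circle also has a second role. One of its lifts is the binding of an open book for $M_j$, and its order $q$ becomes a number of Dehn twists about the boundary of the page. We then apply the following criterion.

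**Theorem 1.4.** *Let $S$ be a compact connected orientable surface of positive genus with one boundary component. Let $\psi$ be a diffeomorphism of $S$ fixing $\partial S$ pointwise, and suppose that some essential arc $b$ and its image $\psi(b)$ have disjoint interiors. If $|q|\ge3$, then the open book with monodromy $\psi T_{\partial S}^q$ gives a strongly irreducible Heegaard splitting.*

Here $T$ denotes a Dehn twist. The idea that twisting along a curve produces strong irreducibility is due to Casson and Gordon (see the appendix to [11]). Our proof, in §5, uses the ordering of arcs that underlies the fractional Dehn twist coefficient of Gabai and Oertel [5] and of Honda, Kazez and Matić [6].

The covers $M_j$ are not regular. We do not decide whether the conjecture holds when only regular covers are allowed, or whether it fails for every closed hyperbolic 3-manifold.

## 2. A family of hyperbolic 3-orbifolds

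**2.1** Let $F$ be a closed oriented surface of genus at least 2, and let $C$ and $\beta$ be simple closed curves that cross once. Collapsing $F$ onto a torus and projecting to a circle, we obtain a smooth map $\xi\colon F\to\mathbb R/\mathbb Z$ with two properties:

- $0$ is a regular value, and $\xi^{-1}(0)=\beta$;
- $C$ is the curve $y=0$ in an annulus with coordinates $(s,y)\in\mathbb R/\mathbb Z\times[-1,1]$, on which $\xi=s$.

The class $c\in H^1(F;\mathbb Z)$ of $\xi$ is intersection number with $\beta$, and $c(C)=1$.

Every element of ${\rm Sp}(2g,\mathbb Z)$, $g\ge2$, is induced by a pseudo-Anosov diffeomorphism [12]. Fix a pseudo-Anosov $f$ that acts on $H_1(F)$ in the same way as $T_\beta^2$. Let $\theta\colon Z\to\mathbb R/\mathbb Z$ be its mapping torus, and identify the part where $-1/4\le\theta\le2/3$ with $F\times[-1/4,2/3]$. Since $f^*c=c$, the map $\xi$ extends to $Z$, and we take it to be independent of $\theta$ on this product. Let $u\in H^1(Z;\mathbb Z)$ be its class.

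Place $C$ in the fibre $\theta=0$. Let $N(C)$ be the tube $y^2+\theta^2\le1/100$, and set $E=Z-{\rm int}\,N(C)$. On $\partial E$, let $\lambda$ be the meridian of $C$ and let $\delta$ be the longitude that lies in the fibre. Then $u(\lambda)=0$ and $u(\delta)=1$.

Filling $E$ along $\delta\pm\lambda$ gives another bundle over the circle, whose monodromy differs from $f$ by a twist about $C$. The core of the filling lies in a fibre. We continue to call the core $C$ and the projection $\theta$.

The two maps $T_\beta^2T_C^{\pm1}$ preserve the plane in $H_1(F)$ spanned by $[C]$ and $[\beta]$, and their traces there are $0$ and $4$. Let $m=\delta\pm\lambda$ be the slope that gives trace $0$, and let $Y$ be the resulting bundle. Its homological monodromy $h$ satisfies $h^2=-1$ on this plane and is the identity on the symplectic complement. In particular, $h^4=1$.

**Definition.** For $q\ge2$, let $O=O(f,q)$ be the orbifold with underlying space $Y$ and singular locus $C$, of order $q$.

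**Proposition 2.1.** *For all sufficiently large $q$, the orbifold $O(f,q)$ is hyperbolic. These orbifolds lie in infinitely many commensurability classes.*

*Proof.* The interior of $E$ has a complete hyperbolic structure of finite volume (see the Appendix). By Thurston's hyperbolic Dehn surgery theorem for orbifolds [4], the filling along $qm$ is hyperbolic for all large $q$.

The invariant trace-field is a number field that depends only on the commensurability class ([9], Chapter 3). That of $O(f,q)$ contains $2\cos(2\pi/q)$, which up to sign is the trace of the square of a meridian. The degree of this number tends to infinity with $q$. $\square$

**2.2** Since $u(m)=1$, the reduction of $u$ mod $q$ defines a homomorphism $\pi_1(O)\to\mathbb Z/q\mathbb Z$ that is injective on the local group of $C$. Let $M$ be the corresponding cover. It is a closed orientable manifold, and the inverse image of $C$ is a knot $K$. We write $\theta$ also for the pull-back of $\theta$ to any cover.

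The exterior of $K$ can be described as follows. Let
$$\tilde Z=\{(z,t)\in Z\times\mathbb R/\mathbb Z: qt=\xi(z)\},\qquad \xi_0(z,t)=t.$$
Then $\theta$ makes $\tilde Z$ a bundle whose fibre $R$ is a connected $q$-fold cover of $F$. The inverse image of $C$ is a single curve $\tilde C$, and
$$M-{\rm int}\,N(K)=\tilde Z-{\rm int}\,N(\tilde C).$$
On the boundary torus, $\lambda$ lifts, and $\delta$ is covered $q$ times by a curve $\tilde\delta$. The meridian of $K$ is
$$\mu=\tilde\delta\pm q\lambda. \tag{1}$$

On $R$, the level set $\xi_0^{-1}(0)$ is a single lift $\tilde\beta$ of $\beta$. Its complement is connected and has positive genus. Near $\tilde C$ we again use coordinates $(s,y)$, now normalised so that $\xi_0=s$. The class $e\in H^1(R;\mathbb Z)$ of $\xi_0$ is primitive, and the pull-back of $c$ is $qe$.

**Notation.** As a surface in $M$, $R$ will always be the level set $\theta=1/2$. We denote by $U$ the part of $M$ where $|\theta|\le1/4$.

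Fix an integer $n\ge5$ so large that
$$\sigma=\xi_0+n\theta\colon\tilde Z\to\mathbb R/\mathbb Z$$
is a submersion. On $N(\tilde C)$ we have $\sigma=s+n\theta$, and so each fibre meets this tube in one meridian disc. Thus $\sigma$ fibres the exterior of $K$, and each fibre has boundary $\lambda$. By (1), this is an open book for $M$. The property of it that we need depends only on $U$.

**Proposition 2.2.** *Let $M'$ be a closed connected orientable 3-manifold containing a copy of $U$. Let $\sigma'\colon M'-{\rm int}\,N(K)\to\mathbb R/\mathbb Z$ be a submersion that agrees with $\sigma$ on $U-{\rm int}\,N(K)$. Then $\sigma'$ is an open book with connected page $S$ and monodromy $\psi T_{\partial S}^{\pm q}$, where $\psi$ fixes $\partial S$ pointwise, and $b$ and $\psi(b)$ have disjoint interiors for some essential arc $b$.*

*Proof.* The map $\sigma'$ has degree one on $\mu$, so the fibre $S=(\sigma')^{-1}(0)$ is connected.

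Choose a smooth function $\kappa\colon R\times[-1/4,1/4]\to[0,1]$ that equals $1$ precisely on $N(\tilde C)$ and vanishes outside a slightly larger tube. Set
$$X=\kappa\,\partial_s+{1-\kappa\over n}\,\partial_\theta .$$
Then $d\sigma(X)=1$. Using a partition of unity, extend $X$ over the exterior of $K$ in $M'$ so that $d\sigma'(X)=1$. Let $\psi\colon S\to S$ be its time one flow. On the boundary torus $X=\partial_s$, so $\psi$ fixes $\partial S$ and the orbits there have slope $\tilde\delta$. By (1), the open book for $M'$ has monodromy $\psi T_{\partial S}^{\pm q}$.

Let $b$ be the part of $\tilde\beta\times\{0\}$ outside ${\rm int}\,N(\tilde C)$. This is an arc in $S$. Along an orbit starting in its interior, $\theta$ is non-decreasing, has positive derivative at the start, and has derivative at most $1/n$. Hence $\psi({\rm int}\,b)$ lies in the region $0<\theta\le1/n$, and misses $b$.

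Finally, cap off $S$ by a meridian disc of $N(\tilde C)$. Let $\bar\xi_0$ be the lift of $\xi_0$ to a function with values in $[0,1]$ on $R$ cut along $\tilde\beta$. The capped surface contains the graphs $\theta=-\bar\xi_0/n$ and $\theta=(1-\bar\xi_0)/n$. These abut $\tilde\beta\times\{0\}$ on its two sides, and both have positive genus. So this curve bounds no disc, and $b$ is essential. $\square$

## 3. Homology from the singular locus

The aim of this section is to prove the following.

**Theorem 3.1.** *There are a connected finite cover $W\to M$, a fibration $\rho\colon W\to\mathbb R/\mathbb Z$, and two components $R'$ and $R''$ of the inverse image of $R$, each mapping homeomorphically onto $R$, such that*
$$\rho=\xi_0+n'\theta+{\rm const}\ \ \hbox{near }R',\qquad \rho=2\xi_0+n'\theta+{\rm const}\ \ \hbox{near }R'',$$
*for some integer $n'>0$.*

**3.1** Let $Y_8$ be the 8-fold cyclic cover of $Y$ dual to the fibre, and let $O_8$ be the corresponding cover of $O$. We regard $\theta$ as taking values in $\mathbb R/8\mathbb Z$ on $Y_8$. The circle $C$ lifts to eight singular circles $C_{-3},\dots,C_4$, where $C_i$ lies in the fibre $\theta=i$.

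Identify the part where $-7/2<\theta<9/2$ with $F\times(-7/2,9/2)$, in such a way that the fibre $F_{1/2}$ at level $1/2$ is identified with $F$ by the covering map. The region $0<\theta<1$ was not changed by the surgery, and $h^2=-1$ on the span of $[C]$ and $[\beta]$. Therefore, in $H_1(F)$,
$$[C_0]=[C],\qquad [C_1]=[C]\pm2[\beta],\qquad [C_{i+2}]=-[C_i]. \tag{2}$$
In particular, $c(C_i)=\pm1$ for every $i$. Since $h^4=1$, the class $c$ extends to a class $\bar c\in H^1(Y_8;\mathbb Z)$.

By (2), for $-3\le i\le2$ there is an oriented surface $A_i$ with boundary $C_i+C_{i+2}$, whose interior lies in the slab $i<\theta<i+2$. Intersection number with $A_i$ defines a homomorphism
$$w_i\colon\pi_1(O_8)\to\mathbb Z/q\mathbb Z.$$
It sends the meridians of $C_i$ and $C_{i+2}$ to $\pm1$, and all other meridians to $0$. It also vanishes on every loop that misses the closed slab. These are explicit forms of the classes that the singular locus contributes in Proposition 3.1 of [8].

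For $i=-1$ and $i=0$, let $P_i\to O_8$ be the $q$-fold cover defined by $w_{i-2}+w_{i+2}$, and let $|P_i|$ be its underlying manifold. This cover is trivial over the open slab $i<\theta<i+2$. Number its sheets there $0,\dots,q-1$. For $x\in H_1(F)$, write $x^*$ for the cohomology class given by intersection with $x$.

**Lemma 3.2.** *Let $a$ be a rational multiple of $[C_i]^*$. Then there is a class $\eta\in H^1(|P_i|;\mathbb Q)$ that restricts to $a$ on sheet $0$, to $-a$ on sheet $1$, and to zero on the other sheets. It vanishes on every component of the inverse image of $C_k$, for $k\ne i+1$.*

*Proof.* The meridians of $C_i$ and $C_{i+2}$ map to generators of $\mathbb Z/q\mathbb Z$. So each of these circles has a single inverse image in $|P_i|$, which maps to it homeomorphically. The copies of $A_i$ in sheets $0$ and $1$ therefore have the same boundary, and their difference is a 2-cycle.

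The surface $A_i$ meets each fibre of the slab in a cycle homologous to $\pm C_i$. Hence a suitable multiple of the Poincaré dual of our 2-cycle has the required restrictions.

If $k\ne i+1$, then $C_k$ either misses the closed slab or can be pushed off it. So a non-zero multiple of each component of its inverse image is homologous to a curve that misses the 2-cycle. $\square$

**Proposition 3.3.** *There are a connected finite cover $V\to M$, two homeomorphic lifts $R'$ and $R''$ of $R$, and a class $\zeta\in H^1(V;\mathbb Q)$, such that $\zeta|_{R'}=e$, $\zeta|_{R''}=2e$, and $\zeta$ is non-zero on every component of the inverse image of $K$.*

*Proof.* By (2), $[\beta]$ is a rational combination of $[C_{-1}]$ and $[C_0]$. So $c=a_{-1}+a_0$, where $a_i$ is a rational multiple of $[C_i]^*$. Since $a_0(C_0)=0$ and $a_{-1}(C_1)=0$, we have
$$a_{-1}(C_0)=c(C_0),\qquad a_0(C_1)=c(C_1). \tag{3}$$
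Let $\eta_i$ be the class that Lemma 3.2 provides for $a_i$.

Consider the homomorphism
$$(w_{-2}+w_2,\ w_{-3}+w_1,\ u)\colon\pi_1(O_8)\to(\mathbb Z/q\mathbb Z)^3 .$$
The image of $\pi_1(F_{1/2})$ is the third factor. The meridians of $C_0$ and $C_1$ map to $(\pm1,0,*)$ and $(0,\pm1,*)$. So the homomorphism is onto.

Let $V$ be the cover that it defines. Then $V$ covers $P_0$, $P_{-1}$ and $M$, and in particular is a manifold. The inverse image of $F_{1/2}$ has $q^2$ components, one for each choice of a sheet of $P_0$ and a sheet of $P_{-1}$. Each is a homeomorphic lift of $R$. Let $R''$ be the one given by the sheets $(0,0)$, and $R'$ the one given by $(1,1)$.

Pull all our classes back to $V$, and set
$$\zeta={1\over2q}\,(3\bar c+\eta_0+\eta_{-1}).$$
This restricts to $4c/2q=2e$ on $R''$, and to $2c/2q=e$ on $R'$.

Now take a circle in $V$ that covers $C_k$ with degree $r$. By Lemma 3.2 and (3), the value of $\zeta$ on it is
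$$(3+\epsilon)\,r\,c(C_k)/2q$$
for some $\epsilon\in\{-1,0,1\}$. This is non-zero. $\square$

**3.2** *Proof of Theorem 3.1.* Near $C$ in $Y$, choose coordinates $(s,z)\in\mathbb R/\mathbb Z\times D^2$ in which $\theta={\rm Im}\,z$. In $V$, the form $d\theta$ vanishes only along the inverse image of $K$. Near there, $\partial_s$ lifts to a nowhere zero vector field on which $d\theta$ vanishes.

Represent $\zeta$ by a closed 1-form $\alpha$. After adding an exact form, we may assume that $\alpha=d\xi_0$ on a collar of $R'$, that $\alpha=2d\xi_0$ on a collar of $R''$, and that $\alpha$ is a constant multiple of $ds$ near each component of the inverse image of $K$. These constants are non-zero, by Proposition 3.3.

The form $\alpha+n'd\theta$ is then non-zero near these circles, whatever the value of $n'$, as one sees by evaluating it on $\partial_s$. By compactness, it is non-zero everywhere once the integer $n'$ is large.

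Its periods are rational. Let $W\to V$ be the finite cyclic cover defined by their reduction to $\mathbb Q/\mathbb Z$. The periods on $R'$ and $R''$ are integers, so both surfaces lift homeomorphically to $W$. Integrating the form gives the fibration $\rho$. $\square$

## 4. Open books with small pages

Let $D$ be the degree of $W\to M$. Let $G$ be the fibre of $\rho$, and let $S_0$ be the page of $\sigma$. For $j\ge0$, set
$$R_j=\{(x,t)\in R\times\mathbb R/\mathbb Z:2^jt=\xi_0(x)\},\qquad \xi_j(x,t)=t.$$
As $e$ is primitive, $R_j$ is a connected cover of $R$ of degree $2^j$.

**Definition.** Suppose that we are given a cover of $M$, and a circle-valued function defined near a component $T$ of the inverse image of $R$. We say that $T$ has *type $j$* if it can be identified with $R_j$, as a cover of $R$, so that the function is $\xi_j+at+{\rm const}$ on a collar of $T$. Here $t=\theta-1/2$, and $a$ is a positive constant.

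**Theorem 4.1.** *For each $j\ge0$, there is a connected cover $M_j\to M$ of degree*
$$d_j=1+D(2^{j+1}-2)$$
*that contains a homeomorphic lift of $U$, and a submersion $\sigma_j\colon M_j-{\rm int}\,N(K)\to\mathbb R/\mathbb Z$, where $N(K)$ lies in this lift, such that*

*(i) $\sigma_j$ agrees with $\sigma$ on $U-{\rm int}\,N(K)$;*

*(ii) its fibre $S_j$ satisfies $\chi(S_j)=\chi(S_0)+j\chi(G)$;*

*(iii) some component of the inverse image of $R$ has type $j$.*

We first record two lemmas.

**Lemma 4.2.** *In a connected finite cover of $M$, every component of the inverse image of $R$ is non-separating.*

*Proof.* Some loop in $M$ crosses $R$ exactly once. A power of it lifts to a loop that meets the given component, and all its crossings have the same sign. $\square$

**Lemma 4.3.** *For each $j\ge1$, there is a connected cover $W_j\to M$ of degree $2^jD$, with a fibration $\rho_j$ whose fibre is $G$. It contains a surface $T_j$ of type $j$ and a surface $T_j'$ of type $j-1$.*

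*Proof.* Let
$$W_j=\{(x,t)\in W\times\mathbb R/\mathbb Z:2^jt=\rho(x)\},\qquad\rho_j(x,t)=t.$$
The restriction of $\rho$ to $R'$ is onto on fundamental groups, so $W_j$ is connected. The fibres of $\rho_j$ map homeomorphically onto those of $\rho$.

After translating $t$ by a constant, the inverse image of $R'$ is given by $2^jt=\xi_0$. This is $T_j$. Similarly, the inverse image of $R''$ is given by $2^jt=2\xi_0$. It has two components, and we take $T_j'$ to be the one on which $2^{j-1}t=\xi_0$. In both cases, the derivative of $\rho_j$ across the collar is $n'/2^j>0$. $\square$

*Proof of Theorem 4.1.* Take $M_0=M$ and $\sigma_0=\sigma$. Then $R$ itself has type $0$.

Suppose that $M_{j-1}$ has been constructed, with a surface $T$ of type $j-1$. Both $T$ and $T_j'\subset W_j$ are identified with $R_{j-1}$. Cut $M_{j-1}$ along $T$ and cut $W_j$ along $T_j'$. Then glue the negative side of each cut to the positive side of the other.

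The identifications commute with the projections to $R$, so the result $M_j$ is a cover of $M$. Its degree is $d_{j-1}+2^jD$, and it is connected by Lemma 4.2. The lift of $U$ is not disturbed.

Add a constant to $\rho_j$ so that it agrees with $\sigma_{j-1}$ on $R_{j-1}$. The two functions then fit together to give a continuous function $\sigma_j$. Near each of the two seams, it is the sum of $\xi_{j-1}$ and a strictly increasing piecewise linear function of the collar coordinate. Smoothing the latter, with positive derivative, makes $\sigma_j$ a submersion.

A generic fibre of $\sigma_j$ is obtained from $S_{j-1}$ and $G$ by cutting along closed curves and regluing. So $\chi(S_j)=\chi(S_{j-1})+\chi(G)$. Finally, $T_j$ survives in $M_j$ and has type $j$. $\square$

## 5. A criterion for strong irreducibility

In this section we prove Theorem 1.4.

**5.1** Let $\tilde S$ be the universal cover of $S$. Its boundary lines are cyclically ordered, and covering transformations preserve this order. Fix one line $L$, and let $\mathcal X$ be the set of the others, with the induced linear order. Orient $L$ so that the following holds.

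$(*)$ *If two arcs with disjoint interiors start at points $p<p'$ of $L$, and end on lines $x,x'\in\mathcal X$, then $x\le x'$.*

Let $\tau$ generate the stabiliser of $L$, and suppose that it translates $L$ in the positive direction. Then $x<\tau x$ for all $x\in\mathcal X$, and each orbit of $\tau$ is unbounded in both directions.

A diffeomorphism $g$ of $S$ that fixes $\partial S$ pointwise has a lift $\tilde g$ that fixes $L$ pointwise. This commutes with $\tau$ and preserves the order on $\mathcal X$. For $g=T_{\partial S}$, it acts on $\mathcal X$ as $\tau^{\pm1}$.

**Lemma 5.1.** *Under the hypotheses of Theorem 1.4, let $g=(\psi T_{\partial S}^q)^{-1}$. Then either $\tilde gx>\tau x$ for all $x\in\mathcal X$, or $\tilde gx<\tau^{-1}x$ for all $x\in\mathcal X$.*

*Proof.* Lift $b$ to an arc $\tilde b$ from $L$ to a line $x_0$. The interior of $\tilde\psi(\tilde b)$ misses $\tau^{\pm1}\tilde b$. So $(*)$ gives $\tau^{-1}x_0\le\tilde\psi x_0\le\tau x_0$.

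Given $x$, choose $k$ with $\tau^kx_0\le x<\tau^{k+1}x_0$. Then
$$\tau^{-2}x<\tau^{k-1}x_0\le\tilde\psi x<\tau^{k+2}x_0\le\tau^2x.$$
The same outer bounds follow for $\tilde\psi^{-1}x$. Since $\tilde g$ acts as $\tau^{\pm q}\tilde\psi^{-1}$ and $|q|\ge3$, the lemma follows. $\square$

**5.2** Write the open book as $S\times[0,2]$, with $(x,2)$ identified with $(g^{-1}x,0)$, and with $\{x\}\times[0,2]$ collapsed to a point for each $x\in\partial S$. The images $H$ of $S\times[0,1]$ and $H'$ of $S\times[1,2]$ are handlebodies. The Heegaard surface $\Sigma$ is the union of the pages $S^0=S\times\{0\}$ and $S^1=S\times\{1\}$ along the binding $K$.

Let $\gamma$ be an essential simple closed curve in $\Sigma$ that meets $K$ minimally. At each point $p$ of $\gamma\cap K$, one essential arc of $\gamma$ leaves into $S^0$ and another leaves into $S^1$. Regard both as arcs in $S$, and lift them to start at a common lift of $p$ in $L$. They end on lines $x$ and $y$ respectively. We call $(x,y)$ a *pair* of $\gamma$. It is well defined up to applying a power of $\tau$ to both entries.

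**Lemma 5.2.** *If $\gamma$ bounds a disc in $H$, then it has a pair with $y\le x$ and a pair with $y\ge x$. If it bounds a disc in $H'$, then it has a pair with $y\le\tilde gx$ and a pair with $y\ge\tilde gx$.*

*Proof.* Suppose that $\gamma$ bounds a disc in $H$. Both pages are $\pi_1$-injective in $H$, so $\gamma$ meets $K$. The projection of $\gamma$ to $S$ is null-homotopic, and hence lifts to a loop in $\tilde S$. This loop visits a periodic sequence of boundary lines $L_i$, $i\in\mathbb Z$, with $L_i\ne L_{i+1}$. The arcs joining consecutive lines come alternately from $S^0$ and $S^1$.

Assume that all pairs satisfy $y>x$, or that all satisfy $y<x$. Then each triple $(L_{i-1},L_i,L_{i+1})$ consists of distinct lines, and its cyclic orientation alternates with $i$. It follows that $L_{i-1}$ and $L_{i+2}$ lie in different intervals of the complement of $\{L_i,L_{i+1}\}$.

Let $J_i$ be the interval that contains $L_{i+2}$. Then $J_{i+1}$ is the interval between $L_{i+1}$ and $L_{i+2}$ that does not contain $L_i$. So $J_{i+1}$ is a proper subset of $J_i$ for every $i$. This contradicts periodicity.

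The projection $H'\to S$ is the identity on $S^1$ and is $g$ on $S^0$. So the second statement is proved in the same way, with $(\tilde gx,y)$ in place of $(x,y)$. $\square$

*Proof of Theorem 1.4.* Suppose that disjoint essential curves $\gamma$ and $\gamma'$ bound discs in $H$ and $H'$ respectively. We may isotope them so that they remain disjoint and each meets $K$ minimally. Reversing the order on $\mathcal X$ if necessary, and replacing $\tau$ by $\tau^{-1}$, we may assume by Lemma 5.1 that $\tilde gx>\tau x$ for all $x$.

By Lemma 5.2, $\gamma$ has a pair $(x,y)$ with $y\le x$, and $\gamma'$ has a pair $(x',y')$ with $y'\ge\tilde gx'$. Let $p$ and $p'$ be the corresponding points of $L$. After applying a power of $\tau$ to the second pair, we have $p<p'<\tau p$.

The curves are disjoint, so $(*)$ gives $x\le x'$ and $y'\le\tau y$. Therefore
$$\tau x<\tilde gx\le\tilde gx'\le y'\le\tau y\le\tau x,$$
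a contradiction. $\square$

## 6. The strong Heegaard gradient

*Proof of Theorem 1.3.* Let $M_j$ be the covers of Theorem 4.1. The formula for $d_j$ gives (i).

By Proposition 2.2, $\sigma_j$ is an open book for $M_j$ that satisfies the hypotheses of Theorem 1.4. So the union of two pages is a strongly irreducible Heegaard surface. Its genus is
$$1-\chi(S_j)=1-\chi(S_0)-j\chi(G),$$
which proves (ii).

For (iii), we first show that $T_i\cup T_i'$ does not separate $W_i$. Near either surface, the plane field $\ker d\rho_i$ is transverse to $\partial_\theta$. So its restriction to the surface is isomorphic to the tangent bundle. Hence its Euler class takes the values $\pm2^i\chi(R)$ on $T_i$ and $\pm2^{i-1}\chi(R)$ on $T_i'$. The two surfaces are therefore not homologous, with either choice of orientations. Since neither separates, their union does not separate.

Thus the $2j$ seams cut $M_j$ into $j+1$ connected pieces. The dual graph has first Betti number $j$, and so $b_1(M_j)\ge j$. The genus of any Heegaard splitting is at least the first Betti number. $\square$

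*Proof of Theorem 1.1 and Corollary 1.2.* By Proposition 2.1, the manifold $M$ is hyperbolic for all large $q$, and these manifolds lie in infinitely many commensurability classes. For each of them, Theorem 1.3 gives a strongly irreducible splitting of $M_j$ of genus at most $A\log_2d_j$. Hence
$${\chi_-^{sh}(M_j)\over d_j}\le{2A\log_2d_j\over d_j}\longrightarrow0,$$
and the strong Heegaard gradient of $M$ is zero. $\square$

## Appendix. The hyperbolicity of the knot exterior

We include the standard argument for the fact used in Proposition 2.1.

**Theorem A.1.** *The interior of $E$ has a complete hyperbolic structure of finite volume.*

*Proof.* Since $f$ is pseudo-Anosov, $Z$ is hyperbolic [14]. The curve $C$ is homotopically non-trivial in $Z$, so $E$ is irreducible. Also, $E$ is not Seifert fibred, because it has a hyperbolic filling. By Thurston's hyperbolisation theorem [14], it remains to show that every incompressible torus $T$ in $E$ is boundary parallel.

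The surface $F_0=E\cap(F\times\{0\})$ is incompressible, and cutting $E$ along it gives a copy of $F\times[0,1]$. Isotope $T$ to meet $F_0$ minimally. The intersection is non-empty, since $F\times[0,1]$ contains no incompressible torus. It cuts $T$ into incompressible annuli.

By [15], each annulus is either vertical or parallel to an annulus in one end of $F\times[0,1]$. In the second case, minimality implies that the latter annulus contains the copy of $C$ in that end. So its boundary curves are parallel to $C$.

If all the annuli are vertical, then a positive power of $f$ preserves an essential curve. If both kinds occur, then a maximal run of $k\ge1$ vertical annuli shows that $f^k(C)$ is isotopic to $C$. Neither can happen, as $f$ is pseudo-Anosov.

Hence no annulus is vertical. Then $T$ can be isotoped into a collar of $\partial E$, and so it is boundary parallel. $\square$
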